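\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\A{\mathbb{A}}
\newcommand\W{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[]{The bifurcation diagram of rotating patches near an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all the rotating vortex patches of the planar Euler equations that are close to an annulus. No symmetry is assumed, the inner radius is arbitrary, and only the two angular velocities at which the linearized operator is not Fredholm are excluded. In particular, two-fold V-states bifurcate from every annulus. This solves a problem of Hmidi and Mateu, which had been settled for three of the infinitely many exceptional radii. Near the degenerate radii we find small secondary loops joining the two-fold branch to the $m$-fold branches. For odd $m$ they carry V-states with no rotational symmetry.
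\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The vorticity $\omega$ of an ideal incompressible fluid in the plane solves the Euler equations
\[
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp\Delta^{-1}\omega .
\]
By Yudovich's theorem \cite{Y}, the characteristic function of a bounded domain evolves into the characteristic function of a moving domain. When this motion is a uniform rotation, the domain is called a rotating patch or V-state. After Kirchhoff's ellipses, V-states with $m$-fold symmetry were computed by Deem and Zabusky \cite{DZ} and constructed by Burbea \cite{B}, see also \cite{HMV1}. Their branches were continued globally in \cite{HMW}, and further branches bifurcate from the ellipses \cite{CCG,HM2}. The angular velocity of a non-radial V-state always lies in $(0,\frac12)$ \cite{GPSY}. Recent constructions include V-states with corners \cite{HTZ} and with many holes \cite{XZ}. We refer to \cite{H} for a general account.

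This paper deals with doubly connected V-states $D=D_1\setminus\overline{D_2}$, where $D_2\Subset D_1$ are Jordan domains with boundaries $\Gamma_1,\Gamma_2$. Such a domain rotates about the origin with angular velocity $\Omega$ when
\begin{equation}\label{psi}
\psi\triangleq U_1-U_2-\frac\Omega2|z|^2,\qquad U_j(z)\triangleq\frac1{2\pi}\int_{D_j}\log|z-\xi|\,dA(\xi),
\end{equation}
is constant on each $\Gamma_j$. After a dilation we may assume that $|D_j|=\pi b_j^2$ with $b_1=1$ and $b_2=b\in(0,1)$. We call $b$ the parameter of $D$. The annulus $\A_b=\{b<|z|<1\}$ is a V-state for every $\Omega$. Set
\[
\mu\triangleq\Omega-\frac{1-b^2}4,\qquad \beta_n\triangleq\frac{1-b^2}2-\frac{1+b^n}n,\qquad
\Delta_n\triangleq\Big(\frac{1-b^2}2n-1\Big)^2-b^{2n}.
\]
For $m\ge3$, the function $\beta_m$ is decreasing in $b$ and has one zero $b_m^*\in(0,1)$. The sequence $(b_m^*)$ increases to $1$. The following is known.

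\begin{theorem}\label{known}
Let $m\ge3$.
\begin{enumerate}
\item \textnormal{(de la Hoz, Hmidi, Mateu, Verdera \cite{dHMV})} If $b<b_m^*$, a curve of $m$-fold V-states bifurcates from $\A_b$ at each of $\Omega_m^\pm=\frac{1-b^2}4\pm\frac1{2m}\sqrt{\Delta_m}$.
\item \textnormal{(Hmidi, Renault \cite{HR})} If in addition $b$ is close to $b_m^*$, these two curves form one loop.
\item \textnormal{(Hmidi, Mateu \cite{HM})} If $b\notin\{b_{2p}^*,\ p\ge2\}$, a curve of two-fold V-states bifurcates transcritically from $\A_b$ at $\Omega=\frac{1-b^2}4$.
\item \textnormal{(Wang, Xu, Zhou \cite{WXZ})} The same holds for $b=b_{2p}^*$ with $p=2,3,4$.
\end{enumerate}
\end{theorem}

The radii $b_{2p}^*$ were left as an open problem in \cite[Remark 2]{HM}. At these radii the modes $2$ and $2p$ both belong to the kernel, and transversality fails for each of them. The proof in \cite{WXZ} expands the reduced equation up to order $p+1$, one value of $p$ at a time, and its authors expect the result to hold for all $p\ge5$. Moreover, all these works impose an axis of symmetry and a rotational symmetry, so they do not decide whether other V-states exist near the annulus.

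We answer both questions. Closeness of V-states will mean closeness of the angular velocities, together with inclusions $\{|z|<b_j-\varepsilon\}\subset D_j\subset\{|z|<b_j+\varepsilon\}$, where $b_j$ are the radii of the reference annulus and $\varepsilon$ is small. No regularity of the boundaries is required. Our first result solves the problem of Hmidi and Mateu.

\begin{theorem}\label{main1}
Let $b\in(0,1)$ be arbitrary. There is an analytic curve $\mu\mapsto D_\mu$ of two-fold V-states with parameter $b$ and angular velocity $\frac{1-b^2}4+\mu$, defined for small $|\mu|$, with $D_0=\A_b$. To first order in $\mu$, the boundaries of $D_\mu$ are confocal ellipses with foci $\pm2\sqrt c$, where $c=\frac{4b\mu}{1-b^2}$. Every non-radial V-state with parameter $b$ close to $(\frac{1-b^2}4,\A_b)$ is a rotation of some $D_\mu$.
\end{theorem}

The works quoted above normalize the conformal radii instead of the areas. The curve exists in that normalization too, see Remark \ref{conf}. The second result gives the whole diagram near a degenerate radius.

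\begin{theorem}\label{main2}
Let $m\ge3$. There is a neighborhood $\mathcal U$ of $\big(\frac{1-(b_m^*)^2}4,\A_{b_m^*}\big)$ with the following property. For $b<b_m^*$ close to $b_m^*$, the non-radial V-states in $\mathcal U$ with parameter $b$ form, modulo rotations, exactly the following arcs.
\begin{enumerate}
\item An arc $\mathcal L$ of $m$-fold V-states joining $(\Omega_m^-,\A_b)$ to $(\Omega_m^+,\A_b)$.
\item If $m$ is odd, two arcs in each of the regions $\mu>0$ and $\mu<0$. The first, $\mathcal T$, consists of two-fold V-states and goes from the annulus at $\mu=0$ to $\partial\mathcal U$. The second starts from $\mathcal T$, crosses $\mathcal L$ once, and returns to another point of $\mathcal T$. Apart from these three points, its V-states have no rotational symmetry.
\item If $m$ is even, two disjoint open arcs in each of these regions, made of V-states whose rotation group has order exactly two. The first goes from the annulus at $\mu=0$ to a point of $\mathcal L$, and the second from a point of $\mathcal L$ to $\partial\mathcal U$.
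\end{enumerate}
For $b\ge b_m^*$ close to $b_m^*$, each region contains a single arc. It consists of two-fold V-states and goes from the annulus to $\partial\mathcal U$.
\end{theorem}

The arc $\mathcal L$ is the loop of \cite{HR} taken modulo rotations. To our knowledge, the second arc in (2) gives the first doubly connected V-states in the plane with no rotational symmetry. By (3), for even $m$ both halves of the two-fold curve of \cite{HM} run into $\mathcal L$ and close up with it into a small loop. The last result concerns all annuli.

\begin{theorem}\label{main3}
Let $b_0\in(0,1)$ and $\Omega_0\notin\{0,\frac{1-b_0^2}2\}$.
\begin{enumerate}
\item Every V-state close to $(\Omega_0,\A_{b_0})$ has an axis of symmetry.
\item The non-radial V-states close to $(\Omega_0,\A_{b_0})$ all belong to one path component of the set of non-radial doubly connected V-states. This component does not depend on $(b_0,\Omega_0)$.
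\end{enumerate}
\end{theorem}

Thus, if $b$ is allowed to vary, any two of the branches in Theorem \ref{known} can be joined without passing through an annulus. At the points not covered by Theorems \ref{main1} and \ref{main2}, the proof shows that there is nothing besides annuli and rotations of the branches in Theorem \ref{known}(1). At the two excluded velocities the relative flow vanishes on one of the circles. We claim nothing there, and the bifurcation of the first mode at $\Omega=\frac{1-b^2}2$ remains open.

Let us sketch the proof. The guiding idea is that of Hmidi and Renault \cite{HR}. When two eigenvalues are about to collide, the second order expansion of the reduced equation has a small compact zero set, so that a local computation captures entire branches. We apply this idea while keeping both critical modes, $2$ and $m$, with complex amplitudes $\zeta$ and $\eta$. The ellipse of \cite{HR} is then replaced by an ellipsoid and a cone,
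\[
H\mu^2+B|\zeta|^2+2C|\eta|^2=\beta_m,\qquad A\mu^2=2E|\zeta|^2+B|\eta|^2,
\]
with positive coefficients. The new arcs lie near their intersection.

The main difficulty is the resonant term, which couples the phases of $\zeta$ and $\eta$ and whose order grows with $m$. We compute it for all $m$ at once by linearizing around confocal ellipses instead of circles. These are not V-states \cite{HMV2}, but their defect lies entirely in the second Fourier mode. For even $m$ the resonant coefficient vanishes at the degenerate point. Its next term is a positive definite form in $(\mu,\eta)$, and this is what forces the axis of symmetry.

Several ingredients are classical. Confocal vortices were studied in \cite{PF,HMV2}, and the variational formulation in \cite{W}. The splitting of a double eigenvalue as a source of secondary branches goes back to \cite{BKR}, and mode interactions with $O(2)$ symmetry are treated in \cite{GSS}. The role of the zeros of the resonant coefficient in symmetry breaking appears, for a water wave model, in \cite{MS}. A reconnection of branches similar to Theorem \ref{main2}(3) was found for another equation in \cite{DHR}.

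Section \ref{prelim} sets up the coordinates and the reduced bifurcation equation. Its Taylor expansion is computed in Section \ref{taylor}, and the theorems are proved in Section \ref{proofs}.

\section{Reminder and preliminaries}\label{prelim}

We fix $\alpha\in(0,1)$ and set $\T=\R/2\pi\mathbb Z$ and $\sigma_j=(-1)^{j-1}$. The mean value of $f$ over $\T$ is denoted by $\langle f\rangle$, and $\widehat f(n)=\langle fe^{-in\theta}\rangle$. From now on $\Omega\notin\{0,\frac{1-b^2}2\}$.

\subsection{Elliptic patches}
For small $c_j\in\C$ define $R_j,S_j>0$ and a linear map $\Lambda_j$ of determinant one by
\[
R_j^2-\frac{|c_j|^2}{R_j^2}=b_j^2,\quad S_j\triangleq R_j^2+\frac{|c_j|^2}{R_j^2}=\sqrt{b_j^4+4|c_j|^2},\quad
\Lambda_j\xi\triangleq\frac1{b_j}\Big(R_j\xi+\frac{c_j}{R_j}\overline\xi\Big).
\]
The image under $\Lambda_j$ of the disc of radius $b_j$ is an ellipse with foci $\pm2\sqrt{c_j}$. Its boundary is $z=w+c_j/w$ with $w=R_je^{i\theta}$. If $D_j$ is this ellipse, then
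\[
\int_{D_j}|z|^2dA=\frac\pi2b_j^2S_j,\qquad \int_{D_j}z^2dA=\pi b_j^2c_j,
\]
and its potential is given by the classical formulae
\begin{equation}\label{pot}
U_j(z)=\begin{cases}
\frac14\big(|z|^2-R_j^{-2}\re(\overline{c_j}z^2)\big)+\frac{b_j^2}2\big(\log R_j-\frac12\big),&z\in D_j,\\[3pt]
\frac{b_j^2}2\re\Theta(z,c_j),&z\notin D_j.
\end{cases}
\end{equation}
Here $\Theta(z,c)\triangleq\log w+\frac c{2w^2}$, where $w$ is the larger root of $z=w+c/w$. Differentiation gives
\begin{equation}\label{theta}
\partial_c\Theta=-\frac1{2w^2},\quad \partial_c^2\Theta=-\frac1{w^2(w^2-c)},\quad
z\partial_z=\frac{w^2+c}{w^2-c}\,w\partial_w,\quad z\partial_z\Theta=1+\frac c{w^2}.
\end{equation}

\subsection{Boundary equations}
Near $\Gamma_j$ we use the coordinates $(I,\theta)$ defined by $z=\Lambda_j(\sqrt{2I}e^{i\theta})$. They satisfy $dA=dI\,d\theta$ and $2I\partial_I=z\partial_z+\overline z\partial_{\overline z}$. We parametrize $\Gamma_j$ by
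\begin{equation}\label{chart}
z_j(\theta)=\Lambda_j\Big(\sqrt{b_j^2+2h_j(\theta)}\,e^{i\theta}\Big),\qquad
h_j\in C^{1+\alpha}(\T;\R),\quad \widehat h_j(0)=\widehat h_j(\pm2)=0.
\end{equation}
Then $|D_j|=\pi b_j^2$. Let $X$ be the Banach space of the quadruples $(c_1,c_2,h_1,h_2)$.

\begin{lemma}
Every V-state close to an annulus has the form \eqref{chart} for a unique small element of $X$.
\end{lemma}

\begin{proof}
The function $\mathbf 1_D$ is close to that of the annulus in every $L^q$ with $q<\infty$. Hence $\psi$ is close in $C^{1+\alpha}_{loc}$ to the radial stream function, whose radial derivative does not vanish on the two circles. In a fixed collar of each circle, the level sets of $\psi$ are therefore polar graphs that are close to circles in $C^{1+\alpha}$. The curve $\Gamma_j$ lies in such a level set and meets every ray, so it is one of these graphs. The same is then true of $\Lambda_j^{-1}\Gamma_j$ for small $c_j$. Finally,
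\[
2\pi\widehat h_j(2)=\int_{D_j}e^{-2i\arg(\Lambda_j^{-1}z)}dA
\]
is smooth in $c_j$, and its derivatives depend continuously on $\mathbf 1_{D_j}\in L^1$. For the disc it equals $-\pi\overline{c_j}+O(|c_j|^2)$. So it vanishes for a unique small $c_j$.
\end{proof}

On a neighborhood of $0$ in $X$ consider the energy
\[
F\triangleq\frac1{4\pi}\int_D\big(U_1-U_2-\Omega|z|^2\big)dA,
\]
from which we subtract its value at $\A_b$. With $\Psi_j\triangleq\psi\circ z_j$, its first variation is
\[
dF=\sum_j\sigma_j\big\langle\Psi_j\im(\overline{\dot z_j}\,\partial_\theta z_j)\big\rangle .
\]
The factor $\im(\overline{\dot z_j}\partial_\theta z_j)$ equals $\dot h_j$ for a variation of $h_j$, and it is close to $\re(\dot c_je^{-2i\theta})$ for a variation of $c_j$. Thus $\partial_hF=0$ means that $\Psi_j$ contains only the modes $0,\pm2$, and $\partial_cF=0$ then removes the modes $\pm2$. So the V-states are exactly the critical points of $F$.

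The $L^2$ gradient of $F$ is a real analytic map into $X$, jointly with $(\Omega,b)$. Indeed,
\[
\partial_\theta\Psi_j=2\re(\partial_z\psi\,\partial_\theta z_j),\qquad
4\partial_zU_j(z)=-\frac1{2\pi i}\int_{\Gamma_j}\frac{\overline\xi-\overline z}{\xi-z}\,d\xi .
\]
By \cite{LP}, the Cauchy singular integral of a $C^{1+\alpha}$ density over a regular simple $C^{1+\alpha}$ parametrized curve depends analytically on the density and the curve, with values in $C^{1+\alpha}$. The integrals coupling $\Gamma_1$ and $\Gamma_2$ are not singular.

At $h=0$, the quadratic term of $F$ in $h$ is
\[
F_2=\frac12\sum_j\sigma_j\langle h_j^2\,\partial_I\psi\rangle+\frac12\sum_{i,j}\sigma_i\sigma_j\langle h_jV_i\rangle,\qquad
V_i(z)\triangleq\big\langle h_i\log|z-z_i|\big\rangle,
\]
where the factor multiplying $h_j$ is evaluated on $\Gamma_j$. If $c_1=c_2=\zeta$, we can expand
\begin{equation}\label{kernel}
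\log|z-z'|=\log|w-w'|+\log\Big|1-\frac\zeta{ww'}\Big|
\end{equation}
in Fourier series. Writing $\widehat h_j$ for $\widehat h_j(n)$, we get
\begin{multline}\label{F2}
F_2=\frac12\sum_j\sigma_j\langle h_j^2\,\partial_I\psi\rangle
-\sum_{n\ge1}\frac1{2n}\bigg[|\widehat h_1|^2+|\widehat h_2|^2-2\frac{R_2^n}{R_1^n}\re\big(\widehat h_1\overline{\widehat h_2}\big)\\
+\re\Big(\zeta^n\big(R_1^{-n}\widehat h_1-R_2^{-n}\widehat h_2\big)^2\Big)\bigg].
\end{multline}

\subsection{Reduced bifurcation equation}
At the annulus, $\partial_I\psi$ equals $\frac{1-b^2}2-\Omega$ on $\Gamma_1$ and $-\Omega$ on $\Gamma_2$. By \eqref{F2}, the quadratic part of $F$ is the sum over $n\ge1$ of the Hermitian forms in $(\widehat h_1(n),\widehat h_2(n))$ with matrices
\[
M_n=\begin{pmatrix}\frac{1-b^2}4-\mu-\frac1{2n}&\frac{b^n}{2n}\\[3pt]\frac{b^n}{2n}&\frac{1-b^2}4+\mu-\frac1{2n}\end{pmatrix}.
\]
For $n=2$ the variable $\widehat h_j(2)$ is replaced by $\overline{c_j}/2$. The Hessian is a compact perturbation of an invertible constant matrix, so it is Fredholm of index zero. Moreover,
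\[
4\det M_n=\frac{\Delta_n}{n^2}-4\mu^2=\beta_n\Big(\beta_n+\frac{2b^n}n\Big)-4\mu^2 .
\]
The two factors $\beta_n$ and $\beta_n+2b^n/n$ increase strictly with $n$, and the second vanishes for $n=2$. The matrix $M_1$ is singular only at the two excluded velocities. We recover the following alternatives from \cite{dHMV}.
\begin{itemize}
\item[(a)] No $M_n$ is singular.
\item[(b)] Exactly one $M_n$ is singular, with $n\ge3$, $b<b_n^*$ and $\Omega=\Omega_n^\pm$.
\item[(c)] $\mu=0$, $b\notin\{b_n^*,\ n\geq3\}$, and only $M_2$ is singular.
\item[(d)] $\mu=0$, $b=b_m^*$ for some $m\ge3$, and only $M_2$ and $M_m$ are singular.
\end{itemize}

We work near a point of type (d), with $b$ as a free parameter, and write $\beta=\beta_m$. For $\mu=0$ the eigenvectors of $M_n$ are $(1,-1)$ and $(1,1)$, with eigenvalues $\beta_n/2$ and $\beta_n/2+b^n/n$. Accordingly we decompose
\[
c_1=\zeta,\qquad c_2=\zeta+\delta,\qquad
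(h_1,h_2)=\big(\overline\eta e^{im\theta}+\eta e^{-im\theta}\big)(1,-1)+g,
\]
where $g$ is $L^2$-orthogonal to all functions of the preceding form. The Hessian in $v\triangleq(\delta,g)$ is invertible. By the implicit function theorem, $\partial_vF=0$ has a unique small solution $v(\zeta,\eta,\mu,b)$, which is analytic. The nearby V-states correspond exactly to the critical points of
\[
W(\zeta,\eta)\triangleq F\big(\zeta,\eta,v(\zeta,\eta,\mu,b)\big).
\]

A rotation of angle $\vartheta$ acts by $(\zeta,\eta)\mapsto(e^{2i\vartheta}\zeta,e^{im\vartheta}\eta)$, and the reflection in the real axis acts by conjugation. The function $W$ is invariant. By uniqueness of $v$, a V-state has the same symmetries in $O(2)$ as the pair $(\zeta,\eta)$. It has no other symmetry, because its center of mass is the origin: indeed $0=\int_D\nabla\psi\,dA=-\Omega\int_Dz\,dA$.

Let $(p,q)=(m/2,1)$ for even $m$ and $(p,q)=(m,2)$ for odd $m$, and set
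\[
x\triangleq|\zeta|^2,\qquad y\triangleq|\eta|^2,\qquad u\triangleq\re(\zeta^p\overline\eta^{\,q}).
\]
The invariant Taylor series of $W$ is a sum of terms $x^iy^j\re(\zeta^p\overline\eta^{\,q})^l$. Each such real part is a polynomial in $u$ and $x^py^q$, with coefficients growing at most geometrically in $l$. Hence
\[
W=\W(x,y,u;\mu,b)
\]
with $\W$ analytic near the origin. In case (c) the same reduction applies without $\eta$, and $W=\W(x;\mu,b)$.

\section{Taylor expansion}\label{taylor}

We write $O_k$ for an analytic function which, for each $b$, vanishes to order $k$ at $\zeta=\eta=\mu=0$. The degree of a monomial in $\zeta$ means its total degree in $(\zeta,\overline\zeta)$, and similarly for $\eta$ and $\delta$.

\subsection{General formulae}
The first lemma says that confocal ellipses are V-states up to the second Fourier mode, and that this remains true to first order in $\delta$.

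\begin{lemma}\label{confocal}
Let $h=0$.
\begin{enumerate}
\item Modulo the span of $1$ and $e^{\pm2i\theta}$, we have $\Psi_2=0$ and
\[
\Psi_1=\frac{b^2}4\re\frac{\delta^2}{w^2(w^2-\zeta)}+O(|\delta|^3),\qquad w=R_1e^{i\theta}.
\]
\item If $\delta=0$ and $\mu=0$, then on $\Gamma_j$
\[
\sigma_j\partial_I\psi=k_j+x\,\kappa_j\re(\overline\zeta e^{2i\theta}),\qquad
k_j=\frac{1-b^2}4\Big(1-\frac{2x}{b_j^4}\Big)+O(x^2),
\]
where $k_j$ and $\kappa_j$ are analytic functions of $(x,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{pot}, $\psi$ is an even quadratic polynomial in $D_2$, and so is $\psi+U_2$ in $D_1$. On an ellipse such polynomials contain only the modes $0,\pm2$. On $\Gamma_1$ we expand $U_2=\frac{b^2}2\re\Theta(z,\zeta+\delta)$ in $\delta$. By \eqref{theta}, the terms of order zero and one contain only these modes, and the term of order two gives the stated formula.

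(2) For $\delta=0$ we have $U_2=b^2U_1$ outside $D_1$, and $U_1$ is of class $C^1$. Since $\Omega=\frac{1-b^2}4$, the gradient of $\psi$ on $\Gamma_1$ and on $\Gamma_2$ is, respectively, that of the quadratic forms
\[
\Omega\Big(\frac{|z|^2}2-\frac{\re(\overline\zeta z^2)}{R_1^2}\Big)
\qquad\text{and}\qquad
\frac{R_2^{-2}-R_1^{-2}}4\re(\overline\zeta z^2)-\frac\Omega2|z|^2 .
\]
On $\Gamma_j$, the operator $\partial_I$ multiplies a quadratic form by $2/b_j^2$, and
\[
|z|^2=S_j+2\re(\overline\zeta e^{2i\theta}),\qquad \re(\overline\zeta z^2)=2x+S_j\re(\overline\zeta e^{2i\theta}).
\]
It remains to insert $S_j=b_j^2+2x/b_j^2+O(x^2)$ and $R_j^2=b_j^2+O(x)$.
\end{proof}

Combining (2) with \eqref{F2} and $R_1^2=1+x+O(x^2)$, $R_2^2=b^2+x/b^2+O(x^2)$, we find the following at $\mu=0$ and $v=0$:
\begin{equation}\label{coupling}
\text{every monomial of }\ \partial_\eta\partial_gF(\zeta,0,0)\ \text{ and }\ \partial_{\overline\eta}\partial_gF(\zeta,0,0)\ \text{ is divisible by }x,\ \zeta^m\text{ or }\overline\zeta^{\,m}.
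\end{equation}
Indeed, $\eta$ is coupled to $g$ only through $x\kappa_j$, through $k_1-k_2=O(x)$, and through the last term of \eqref{F2}. The next lemma shows that most of the coefficients we need can be read at $v=0$.

\begin{lemma}\label{elim}
Let $\mu=0$. The Taylor series of $W(\zeta,\eta)-F(\zeta,\eta,0)$ contains no monomial of degree at most four except $y^2$, whose coefficient is nonpositive. It contains neither $\zeta^m\overline\eta^{\,2}$ nor, for even $m$, the monomial $\zeta^{m/2}\eta\overline\eta^{\,2}$.
\end{lemma}

\begin{proof}
Let $f=\partial_vF(\zeta,\eta,0)$. The equation $\partial_vF=0$ expresses $v$ as an analytic operator applied to $f$. Therefore
\[
W-F(\zeta,\eta,0)=\mathcal B(\zeta,\eta)[f,f],
\]
where $\mathcal B$ is an analytic bilinear form with $\mathcal B(0,0)=-\frac12(\partial_v^2F)^{-1}$.

At $\eta=0$, the $g$-component of $f$ vanishes by Lemma \ref{confocal}(1). The $\delta$-component transforms like $\zeta$ under rotations and has no linear term, so it is divisible by $x$. The part of $f$ which is linear in $\eta$ has no $\delta$-component, again by Lemma \ref{confocal}(1), and its $g$-component is described by \eqref{coupling}. So every monomial of $f$ is of one of three types:
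\begin{itemize}
\item divisible by $x$ and of degree at least three;
\item of degree one in $\eta$ and at least $m$ in $\zeta$;
\item of degree at least two in $\eta$.
\end{itemize}
A product of two of them which is not divisible by $x$ has degree at least $2m$ in $\zeta$ if it is quadratic in $\eta$, and at least $m$ in $\zeta$ if it is cubic in $\eta$. This excludes the two resonant monomials.

A product of degree at most four comes from the terms of $f$ which are quadratic in $\eta$ and independent of $\zeta$. By rotation invariance, these lie in the modes $\pm2m$. Since $\beta_{2m}>0$ near $b_m^*$, the matrix $M_{2m}$ is positive definite, and their contribution is nonpositive.
\end{proof}

We shall also need the cubic term $F_3$ of $F$ in $h$ at $h=0$, for trigonometric polynomials $h_j$. Denote by $V_j^-$ and $V_j^+$ the restrictions of $V_j$ to the inside and the outside of $\Gamma_j$. Then
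\begin{equation}\label{F3}
F_3=\frac16\sum_j\big\langle h_j^2\,(2\partial_IV_j^-+\partial_IV_j^+)\big\rangle
-\frac12\langle h_1^2\partial_IV_2^+\rangle-\frac12\langle h_2^2\partial_IV_1^-\rangle-\frac16\langle h_1^3\partial_I^2U_2\rangle .
\end{equation}
To see this, replace $h$ by $\tau h$. The term in $\Omega$ is quadratic in $\tau$. The last three terms of \eqref{F3} come from Taylor's formula for $-\frac1{2\pi}\int_{D_2}U_1$, whose kernel is smooth near $\Gamma_1\times\Gamma_2$. The term $\langle h_2^3\partial_I^2U_1\rangle$ is absent because $U_1$ is affine in $I$ inside $D_1$.

For the self-energy $\frac1{4\pi}\int_{D_j}U_j$, the second derivative in $\tau$ is $\langle h_j^2\partial_IU_j\rangle+\langle h_jV_j\rangle$, computed on the deformed curve. We differentiate the first term from the inside, where $\partial_I^2U_j=0$ at $\tau=0$, and obtain $\langle h_j^2\partial_IV_j^-\rangle$. The second term is a symmetric double integral. Its derivative is the mean of $h_j^2$ times twice the principal value of $\partial_IV_j$, that is, $\langle h_j^2(\partial_IV_j^-+\partial_IV_j^+)\rangle$. This proves \eqref{F3}.

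\subsection{Explicit formula for the reduced function}

\begin{proposition}\label{explicit}
Let $m\ge3$ and let $b$ be close to $b_m^*$. Then
\[
\W_x=A\mu^2-2Ex-By+O_3,\qquad \W_y=\beta-H\mu^2-Bx-2Cy+O_3,
\]
where $C>0$ and
\[
A=\frac1{b^2},\quad E=\frac{(1-b^2)^2}{32b^4},\quad H=\frac4{\beta+2b^m/m},\quad
B=\frac{(1-b^2)(1+b^4)+b^m(1-b^4)}{2b^4}.
\]
If $m$ is odd, then
\[
\W_u=-\frac{(1+b^{-m})^2}{2m}+O_1 .
\]
If $m$ is even, then
\[
\W_u=\frac{4\mu^2}{b^2}+Gy+O_3,\qquad G=b^{-m-2}+2b^{-2}-1+b^2+b^m>0.
\]
In case \textnormal{(c)}, the formula for $\W_x$ holds with $y=0$.
\end{proposition}

\subsubsection{Computation of $A$ and $H$}
The quadratic part of $F$ in the second mode is
\begin{equation}\label{mode2}
-\frac{b^2-4\mu}{16}|\delta|^2+\frac\mu2\re(\overline\zeta\delta).
\end{equation}
Its critical point is $\delta=4\mu\zeta/(b^2-4\mu)$, with value $\mu^2x/(b^2-4\mu)$. This gives $A$.

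In the mode $m$, write $(\widehat h_1,\widehat h_2)=\overline\eta(1,-1)+\overline{\eta'}(1,1)$. The quadratic part is
\[
\beta y+\Big(\beta+\frac{2b^m}m\Big)|\eta'|^2-4\mu\re(\overline\eta\eta'),
\]
and its critical value in $\eta'$ is $(\beta-H\mu^2)y$.

\subsubsection{Computation of $E$}
For $h=0$, formula \eqref{pot} gives, up to a constant,
\[
2F=\frac{1-2b^2}4\log R_1+\frac{b^4}4\log R_2-\frac{b^2}8S_2+\frac{b^2}4\frac{\re(\overline{c_1}c_2)}{R_1^2}-\frac\Omega4(S_1-b^2S_2).
\]
Take $c_1=c_2=\zeta$ and $\mu=0$, and use
\[
\log\frac{R_j}{b_j}=\frac x{2b_j^4}-\frac{3x^2}{4b_j^8}+O(x^3),\qquad
S_j=b_j^2+\frac{2x}{b_j^2}-\frac{2x^2}{b_j^6}+O(x^3).
\]
The coefficient of $x^2$ in $2F$ is
\[
-\frac{3(1-2b^2)}{16}-\frac3{16b^4}+\frac1{4b^4}-\frac{b^2}4+\frac{1-b^2}8\Big(1-\frac1{b^4}\Big)=-\frac{(1-b^2)^2}{16b^4}.
\]
By Lemma \ref{elim}, the coefficient of $x^2$ in $W$ is $-E$. The part of that lemma concerning $\eta=0$ also holds in case (c), with the same proof.

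\subsubsection{Computation of $B$, and of $\W_u$ for odd $m$}
By \eqref{F2} and Lemma \ref{confocal}(2), the part of $F(\zeta,\eta,0)$ which is quadratic in $\eta$ at $\mu=0$ is
\[
\Big(k_1+k_2-\frac{1+(R_2/R_1)^m}m\Big)y-\frac{(R_1^{-m}+R_2^{-m})^2}{2m}\re(\zeta^m\overline\eta^{\,2}).
\]
We have $(R_2/R_1)^m=b^m\big(1+\frac m2(b^{-4}-1)x\big)+O(x^2)$. Hence the first bracket equals $\beta-Bx+O(x^2)$. Lemma \ref{elim} now gives the coefficient of $xy$ in $W$, and the value of $\W_u$ at the origin for odd $m$.

\subsubsection{Sign of $C$}
By Lemma \ref{elim}, it is enough to show that $a^4$ has a negative coefficient in $F$ when $c_1=c_2=0$ and $h_1=-h_2=a\cos m\theta$. For $n\in m\mathbb N^*$ set
\[
N_n^\pm(a)\triangleq\Big\langle\cos n\theta\int_0^{a\cos m\theta}(1+2\tau)^{\pm n/2}d\tau\Big\rangle .
\]
Then
\[
N_m^\pm=\frac a2+\frac{m(m\mp2)}{16}a^3+O(a^5),\qquad N_{2m}^\pm=\pm\frac m4a^2+O(a^4).
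\]
Moving the contour to $\im\theta=\frac1m\log\frac1{8|a|}$ gives $|N_{lm}^\pm|\le(C_m|a|)^l$ for all $l\ge1$, with a constant $C_m$. Expanding the logarithmic kernel at the origin, we obtain
\[
U_1(re^{i\theta})=\frac{r^2}4+U_1(0)-\sum_n\frac{N_n^-(a)}nr^n\cos n\theta,\qquad
U_1(0)=-\frac14+\frac{a^2}4+\frac{a^4}8+O(a^6).
\]
For small $a$ the series converges on $\overline{D_1}$. The self-energy $\mathcal E(a)=\frac1{4\pi}\int_{D_1}U_1$ therefore satisfies
\[
\mathcal E'(a)=\frac a4-\sum_n\frac1nN_n^-(a)\,\frac{d}{da}N_n^+(a).
\]
The coefficient of $a^3$ on the right is $-\frac{m-1}8+\frac m{16}=\frac{2-m}{16}$.

Put $\tilde a=-a/b^2$. The self-energy of $D_2$ is $b^4\mathcal E(\tilde a)$ plus a constant, and $\int_{D_j}|z|^2$ is quadratic in $a$. Up to a quadratic polynomial in $a$, we thus have
\[
F=\mathcal E(a)+b^4\mathcal E(\tilde a)-\frac{b^2}2U_1(0)+\sum_n\frac{b^{n+2}}nN_n^-(a)N_n^+(\tilde a).
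\]
The coefficient of $a^4$ is
\[
-\frac{(m-2)(1+b^{-4})}{64}-\frac{b^2}{16}-\frac{b^m\big((m-2)b^{-4}+m+2\big)}{32}-\frac{mb^{2m-2}}{32}<0 .
\]

\subsubsection{Computation of $\W_u$ for even $m$}
Here $m=2p$ and $u=O_3$. We have to find $\W_u(x,0,0)$ up to $O_3$, and the coefficient of $yu$ in $\W$.

Let first $\eta=0$, and solve $\partial_gF=0$ for $g$ with $(\zeta,\delta)$ fixed. By Lemma \ref{confocal}(1), the solution $g(\zeta,\delta)$ is $O(|\delta|^2)$, and so is
\[
T(\zeta,\delta)\triangleq\partial_{\overline\eta}F\big(\zeta,0,\delta,g(\zeta,\delta)\big).
\]
When $(\zeta,\delta)$ is multiplied by $e^{2i\vartheta}$, the function $T$ is multiplied by $e^{2ip\vartheta}$. Its Taylor series in $(\zeta,\delta)$ therefore consists of the monomials $\delta^j\zeta^{p-j}$ with $2\le j\le p$, and of monomials of degree at least $p+2$.

At $\mu=0$, property \eqref{coupling} shows that $g(\zeta,\delta)$ does not contribute to $\delta^2\zeta^{p-2}$. This coefficient thus comes from $\langle\Psi_1h_1\rangle$. By Lemma \ref{confocal}(1), that expression contains $\frac{b^2}4\re(\delta^2\zeta^{p-2}\overline\eta)$, so the coefficient is $b^2/8$. By \eqref{mode2}, the remaining equation $\partial_\delta F=0$ gives $\delta=4\mu\zeta/b^2+O_3$. Consequently
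\[
\frac12\zeta^p\,\W_u(x,0,0)=\partial_{\overline\eta}W(\zeta,0)=T=\frac{2\mu^2}{b^2}\zeta^p+O_{p+3},
\]
and $\W_u(x,0,0)=4\mu^2/b^2+O_3$.

By Lemma \ref{elim}, the coefficient of $yu$ in $\W$ is twice the coefficient of $\zeta^p\eta\overline\eta^{\,2}$ in \eqref{F3}. We evaluate it with $c_1=c_2=\zeta$ and
\[
h_j=a_je^{im\theta}+\overline{a_j}e^{-im\theta},\qquad a_1=-a_2=\overline\eta .
\]
By \eqref{kernel}, up to terms of degree at least $m$ in $\zeta$,
\[
V_j^-=-\frac1m\re\frac{a_jw^m}{R_j^m},\qquad V_j^+=-\frac1m\re\frac{\overline{a_j}R_j^m}{w^m}.
\]
Denote by $[\,\cdot\,]$ the coefficient of $\zeta^p\overline\zeta^{\,0}$ of a function restricted to $\Gamma_i$. In computing it we may replace $R_i$ by $b_i$, since $R_i-b_i$ is divisible by $x$. On $\Gamma_i$, for holomorphic $\phi$, we have $\partial_I\re\phi=b_i^{-2}\re(z\partial_z\phi)$. The coefficient of $\zeta^p$ in $\frac{w^2+\zeta}{w^2-\zeta}$ is $2w^{-m}$. Hence \eqref{theta} gives
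\[
[\partial_IV_j^-]=-\frac{a_j}{b_i^2b_j^m},\qquad
[\partial_IV_j^+]=\frac{\overline{a_j}\,b_j^m}{b_i^{2m+2}}\,e^{-2im\theta}.
\]
On $\Gamma_1$ it also gives
\[
\partial_I^2U_2=\frac{b^2}2\re\big((z\partial_z)^2\Theta-2z\partial_z\Theta\big)=-b^2\re\frac{w^2+\zeta}{w^2-\zeta},
\qquad[\partial_I^2U_2]=-b^2e^{-im\theta}.
\]
Finally,
\[
\langle h_j^2\rangle=2|a_j|^2,\qquad \langle h_j^2e^{-2im\theta}\rangle=a_j^2,\qquad \langle h_j^3e^{-im\theta}\rangle=3a_j^2\overline{a_j}.
\]
The five terms of \eqref{F3}, in the order in which they are written, contribute
\[
\Big(-\frac12+\frac{b^{-m-2}}2+\frac{b^m}2+b^{-2}+\frac{b^2}2\Big)\eta\overline\eta^{\,2}=\frac G2\,\eta\overline\eta^{\,2}.
\]
This completes the proof of Proposition \ref{explicit}.

\section{Proof of the main theorems}\label{proofs}

\subsection{The cases (a), (b) and (c)}\label{easy}
In case (a), the implicit function theorem shows that the only nearby V-states are annuli.

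In case (b), the kernel is described by one complex amplitude $\eta$, on which rotations act by $e^{in\vartheta}$. The reduced function is $\W(|\eta|^2;\Omega,b)$. At $\eta=0$, its derivative in $|\eta|^2$ is a nonzero multiple of $\det M_n$, which has a simple zero in $\Omega$ because $\mu\ne0$. The non-radial V-states therefore form one connected sheet $\Omega=\Omega(|\eta|^2,b)$, $\eta\neq0$, and they are $n$-fold symmetric.

In case (c), the non-radial V-states are given by $A\mu^2-2E|\zeta|^2+O_3=0$. After a rotation we may write $\zeta=\mu\varrho$ with $\varrho>0$. Dividing by $\mu^2$, we find a unique analytic solution
\begin{equation}\label{slope}
\varrho(\mu,b)=\sqrt{\frac A{2E}}+O(\mu)=\frac{4b}{1-b^2}+O(\mu).
\end{equation}
This proves Theorem \ref{main1} when $b$ is not one of the $b_m^*$.

In cases (b) and (c) the amplitude can be made real by a rotation, so the V-states have an axis of symmetry. It remains to treat case (d).

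\subsection{Reflection symmetry}
Let $(\zeta,\eta)$ be a small critical point of $W$, and suppose that $\im(\zeta^p\overline\eta^{\,q})\ne0$. The differentials of $x$, $y$ and $u$ are independent at this point, so
\[
\W_x=\W_y=\W_u=0 .
\]
For odd $m$ this contradicts Proposition \ref{explicit}. For even $m$, the equation $\W_u=0$ gives $\mu^2+y=O_3$, and then $\W_x=0$ gives $x=O_3$. Thus $\mu^2+x+y=O_3$, which is impossible near the origin.

Hence $\zeta^p\overline\eta^{\,q}$ is real. If $\zeta=0$, a rotation makes $\eta$ real. Otherwise we rotate so that $\zeta>0$. Then $\eta$ is real for even $m$. For odd $m$ it is real or purely imaginary, and in the second case a further rotation by $\pi/2$ makes both amplitudes real. This proves Theorem \ref{main3}(1).

\subsection{Resolution of the reduced equation}
We may now take $(\zeta,\eta)=(s,t)\in\R^2$. By symmetry, it suffices to find the critical points of $\W(s^2,t^2,s^pt^q)$. They are the solutions of
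\begin{equation}\label{system}
sP=0,\qquad tQ=\begin{cases}0,&m\text{ odd},\\ -\frac12s^p\,\W_u,&m\text{ even}.\end{cases}
\end{equation}
Here $P\triangleq\W_x+\frac p2s^{p-2}t^q\W_u$, while $Q\triangleq\W_y+s^m\W_u$ for odd $m$ and $Q\triangleq\W_y$ for even $m$. By Proposition \ref{explicit},
\[
P=A\mu^2-2Es^2-Bt^2+O_3,\qquad Q=\beta-H\mu^2-Bs^2-2Ct^2+O_3 .
\]

\subsubsection{Solutions with $s=0$}
These V-states are $m$-fold symmetric, and the non-radial ones solve $Q(0,t,\mu)=0$. As in \cite{HR}, we use polar coordinates in the $(t,\mu)$-plane. The function $\beta-Q$ vanishes at the origin and increases strictly along each ray. So there is no non-radial solution for $\beta\le0$, and for small $\beta>0$ the zero set is a closed curve around the origin.

This curve is even in $t$, and $t\mapsto-t$ is the rotation by $\pi/m$. It meets $t=0$ where $M_m$ is singular, that is, at $\Omega_m^\pm$. This gives the arc $\mathcal L$.

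\subsubsection{Coordinates on the cone}
The other solutions lie on the surface $P=0$, where $|s|+|t|$ is comparable to $|\mu|$. Write
\[
(s,t)=\mu\varrho\,(\cos\varphi,\sin\varphi),\qquad\varrho>0 .
\]
Then
\[
\mu^{-2}P=A-\varrho^2(2E\cos^2\varphi+B\sin^2\varphi)+O(\mu).
\]
Thus the surface is given by an analytic function $\varrho(\mu,\varphi,b)$, which satisfies \eqref{slope} at $\varphi=0$. On this surface $Q=\beta-\mu^2K$, with $K$ analytic and positive. For even $m$, the quotient $\W_u/\mu^2$ is also analytic and positive there.

We take $\nu\triangleq\mu\sqrt K$ and $\varphi$ as coordinates. For $\nu\ne0$, the second equation of \eqref{system} becomes
\begin{equation}\label{final}
(\nu^2-\beta)\sin\varphi=\nu^{p+1}L(\nu,\varphi,b)\cos^p\varphi,
\end{equation}
where $L=0$ for odd $m$, and $L$ is analytic and positive for even $m$. We choose $\mathcal U$ so that it meets the surface in $\{|\nu|<\nu_0\}$, with $\nu_0$ small, and we take $|\beta|$ much smaller than $\nu_0^2$.

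\subsubsection{The case of odd $m$}
Equation \eqref{final} holds if and only if $\sin\varphi=0$ or $\nu^2=\beta$.

In the first case $t=0$, so the V-states are two-fold symmetric. The lines $\varphi=0$ and $\varphi=\pi$ are exchanged by the rotation by $\pi/2$. They give one arc $\mathcal T$ for each sign of $\mu$, and there is nothing else when $\beta\le0$.

For $\beta>0$ we also have the two circles $\nu=\pm\sqrt\beta$. The rotation by $\pi$ acts by $\varphi\mapsto-\varphi$, and no other rotation preserves $\R^2$ at a point with $st\ne0$. So each circle gives an arc $\varphi\in[0,\pi]$. It meets $\mathcal L$ at $\varphi=\pi/2$, and its ends lie on $\mathcal T$. These ends are different: otherwise $Q$ would vanish at both $(s,0,\mu)$ and $(-s,0,\mu)$, which would give $s^m\W_u=0$. At all its other points $st\ne0$. Since $2$ and $m$ are coprime, no nontrivial rotation fixes such a point.

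\subsubsection{The case of even $m$}
A V-state with $s\ne0$ has a rotation group of order exactly two. The rotation by $\pi/2$ changes the sign of $s$, so each class has exactly one representative with $|\varphi|<\pi/2$. Choose $\varphi_0>0$ so small that
\[
\chi(\nu,\varphi)\triangleq\frac{\sin\varphi}{L\cos^p\varphi}
\]
has a positive $\varphi$-derivative on $[-\varphi_0,\varphi_0]$, uniformly in $(\nu,b)$. Then take $\nu_0$ small in terms of $\varphi_0$.

Assume first that $\beta\le0$. Since $p\ge2$, equation \eqref{final} gives $|\sin\varphi|\le L|\nu|^{p-1}$, so that $|\varphi|<\varphi_0$. The equation then reads
\begin{equation}\label{graph}
\chi(\nu,\varphi)=\frac{\nu^{p+1}}{\nu^2-\beta},
\end{equation}
and it has exactly one solution $\varphi(\nu)$. For $\beta=0$ the right-hand side is $\nu^{p-1}$. Hence $\varphi$ is analytic at $\nu=0$, and we obtain a single analytic curve with
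\[
s=\frac{4b}{1-b^2}\,\mu+O(\mu^2),\qquad t=O(\mu^p).
\]
Together with the odd case and Subsection \ref{easy}, this proves Theorem \ref{main1}.

Assume now that $\beta>0$. We treat $\nu>0$. The case $\nu<0$ reduces to it by changing the sign of $\nu$ and, if $p$ is even, that of $\varphi$. There is no solution with $\varphi=0$.

For $\varphi\in[-\pi/2,0)$, equation \eqref{final} reads
\[
\nu^2+\nu^{p+1}L\,\frac{\cos^p\varphi}{|\sin\varphi|}=\beta .
\]
The left-hand side increases strictly with $\nu$, so there is exactly one root $\nu(\varphi)\in(0,\sqrt\beta\,]$. It is continuous in $\varphi$, tends to $0$ as $\varphi\to0$, and equals $\sqrt\beta$ at $\varphi=-\pi/2$. This arc joins the annulus to a point of $\mathcal L$.

For $\varphi\in[\varphi_0,\pi/2]$, the equation reads
\[
\nu^2-\nu^{p+1}L\,\frac{\cos^p\varphi}{\sin\varphi}=\beta .
\]
By the choice of $\nu_0$, the left-hand side is again strictly increasing in $\nu$, and it is at least $\nu^2/2$. So there is exactly one root $\nu(\varphi)$, and $\varphi=\pi/2$ gives a point of $\mathcal L$.

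For $\varphi\in(0,\varphi_0]$ we must have $\nu^2>\beta$, and we use \eqref{graph}. For given $\nu$ it has at most one solution in this range. It has one exactly when $\nu^2-\nu^{p+1}/\chi(\nu,\varphi_0)\ge\beta$, that is, when $\nu\ge\nu(\varphi_0)$. These solutions form a graph over $[\nu(\varphi_0),\nu_0)$, which continues the preceding piece. We obtain a single arc from $\mathcal L$ to $\partial\mathcal U$. This completes the proof of Theorem \ref{main2}.

\subsection{Connectedness}
We prove Theorem \ref{main3}(2). The rotation group is connected, so we may argue modulo rotations.

Consider first a point of type (d). For each small $\beta>0$, Theorem \ref{main2} shows that the non-radial V-states in $\mathcal U$ form a path connected set. The solutions with $\nu=\pm\nu_0/2$ and $\varphi$ small depend continuously on $b$ across $b_m^*$. For $\beta\le0$, each of the two arcs contains one of them. Hence, after shrinking the range of $b$, all the non-radial V-states in $\mathcal U$ belong to a single path component $\mathcal K_m$.

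By Subsection \ref{easy}, the non-radial V-states near a point of type (b) form one connected sheet. The component containing this sheet is locally constant along each curve $\Omega=\Omega_m^\pm(b)$, $b\in(0,b_m^*)$. Letting $b\to b_m^*$, we see that it is $\mathcal K_m$.

Near a point of type (c) there are two connected sheets, one for each sign of $\mu$. Their components are constant on $(0,b_3^*)$ and on each interval $(b_m^*,b_{m+1}^*)$. Letting $b$ tend to the end points, we find that both equal $\mathcal K_3$ on the first interval, and that both equal $\mathcal K_m$ and $\mathcal K_{m+1}$ on $(b_m^*,b_{m+1}^*)$. All these components therefore coincide. \qed

\begin{remark}\label{conf}
\textnormal{In \cite{HM,WXZ} one prescribes the ratio $\rho$ of the conformal radii of $D_2$ and $D_1$, instead of $b$. The two-fold curve also exists for $\rho=b_m^*$ with $m=2p$. The ratio $\rho$ is a rotation invariant function which depends analytically on the two curves \cite{LR}, and it equals $R_2/R_1$ for ellipses. Hence}
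\[
\rho=b+\tfrac b2(b^{-4}-1)s^2+O(t^2)+O_3 .
\]
\textnormal{Solving $\rho=b_m^*$ for $b$ gives $\beta=\frac12(b^2+b^m)(b^{-4}-1)s^2+O(t^2)+O_3$. The leading terms of $P$ and $\W_u$ are unchanged, while}
\[
Q=-H\mu^2-\frac{(1-b^2)^2}{2b^4}s^2+O(t^2)+O_3 .
\]
\textnormal{On the surface $P=0$, and near $\varphi=0$, the second equation of \eqref{system} therefore takes the form $\sin\varphi=\mu^{p-1}\widetilde L\cos^p\varphi$ with $\widetilde L$ analytic. The implicit function theorem gives an analytic transcritical curve for every $p\ge2$.}
\end{remark}

\end{document}
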